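# A short proof of the geodesic theorem for the $L^p$-Fisher–Rao metric and the $\alpha$-connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Le Brigant, Lu and Maor showed that the $L^p$-Fisher–Rao metric and the $\alpha$-connection, $\alpha=1-2/p$, have the same geodesics on positive densities, and different geodesics on probability densities unless $p=2$. They also showed that $\alpha$-geodesics of probability densities are radial projections of lines and cease to exist in finite time. We give a short proof by elementary calculus. It needs no existence or uniqueness theorem for differential equations, no diffeomorphism group, and no formula for the Finsler tensors.

## 1. The theorem

Let $M$ be a closed connected manifold of dimension $n\ge1$. Functions and densities are either all smooth or all of class $H^k$, with $k>n/2$. In both cases the functions form an algebra, continuously embedded in $C(M)$, and real powers are smooth maps on its open cone of positive functions. We use nothing else about these spaces. Curves are $C^2$ in time, and $D$ denotes the directional derivative.

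Let $\mathrm{Dens}$ be the space of positive densities and $\mathrm{Prob}$ the subset of those with mass one. Fix $p\in(1,\infty)$, and put $\alpha=1-2/p$ and $\beta=1-1/p=(1+\alpha)/2$. The $L^p$-Fisher–Rao metric and the Fisher–Rao metric are
$$F_p(\mu,a)=\Big(\int\Big|\frac a\mu\Big|^p\mu\Big)^{1/p},\qquad G(a,b)=\int\frac a\mu\,b .$$
The $\alpha$-connections on $\mathrm{Dens}$ and on $\mathrm{Prob}$ are
$$\nabla_ab=D_ab-\beta\,\frac a\mu\,b,\qquad \overline\nabla_ab=\nabla_ab+\beta\,G(a,b)\,\mu .$$
An *$F_p$-geodesic* in either space is a critical point of
$$E=\frac1p\int F_p(\mu,\dot\mu)^p\,dt$$
among curves in that space with fixed endpoints.

Let $V$ be a vector field on $\mathrm{Dens}$ whose values have no zeros on $M$. Let $g$ and $2C$ be the second and third fibre derivatives of $\frac12F_p^2$ at $V$. A *Chern connection* for $V$ is a torsion-free connection $\nabla^V$ satisfying
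$$X\,g(Y,Z)=g(\nabla^V_XY,Z)+g(Y,\nabla^V_XZ)+2C(\nabla^V_XV,Y,Z).\tag{1}$$

Finally, for any reference density $\lambda\in\mathrm{Dens}$, write
$$f=\Phi(\mu)=(\mu/\lambda)^{1/p},\qquad \|v\|=\Big(\int|v|^p\lambda\Big)^{1/p}.$$
Given initial data $\mu(0)=\mu_0$ and $\dot\mu(0)=a$, we always choose $\lambda=\mu_0$. Then
$$f(0)=1,\qquad \dot f(0)=\xi:=\frac{a}{p\mu_0}.$$

**Theorem.**

**(A) Positive densities.** The map $\Phi$ identifies $\mathrm{Dens}$ with the positive functions, $F_p$ with $p\|\cdot\|$, and $\nabla$ with $D$. For a curve $\mu:[0,1]\to\mathrm{Dens}$ the following are equivalent:

- $\mu$ is a $\nabla$-geodesic;
- $\mu$ is an $F_p$-geodesic;
- $\mu$ is the unique minimiser of $E$ with its endpoints;
- $f$ is affine in $t$.

In particular, the geodesic with data $(\mu_0,a)$ is $(1+t\xi)^p\mu_0$, and it exists exactly while $1+t\xi>0$. For every $V$ as above, the Chern connection exists, is unique, and equals $\nabla$.

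**(B) Probability densities.** The map $\Phi$ identifies $\mathrm{Prob}$ with the positive part of the sphere $\|f\|=1$. It identifies $\overline\nabla$ with $D$ followed by projection along $f$ onto the tangent space of the sphere.

Given data $(\mu_0,a)$ with $a\ne0$, put
$$J=(s_-,s_+)=\Big(-\frac1{\max\xi},\,-\frac1{\min\xi}\Big),\qquad \Theta(\tau)=\int_0^\tau\frac{ds}{\|1+s\xi\|^2}.$$
There is a unique maximal $\overline\nabla$-geodesic with these data, namely
$$\mu(t)=\Big(\frac{1+\tau\xi}{\|1+\tau\xi\|}\Big)^p\mu_0,\qquad t=\Theta(\tau),\quad\tau\in J.\tag{2}$$
Its interval of existence $\Theta(J)$ is bounded and independent of the regularity class. It loses positivity at the time
$$T=\Theta(s_+)<\frac{p}{-\min(a/\mu_0)}.\tag{3}$$
Any two points of $\mathrm{Prob}$ are joined by exactly one $\overline\nabla$-geodesic parametrised on $[0,1]$.

**(C) Comparison on $\mathrm{Prob}$.** If $p=2$, the $F_p$-geodesics are the $\overline\nabla$-geodesics. If $p\neq2$, no nonconstant $\overline\nabla$-geodesic is an $F_p$-geodesic, even after a diffeomorphic change of time.

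## 2. Earlier proofs and what is new

The theorem collects the main results of Bauer, Le Brigant, Lu and Maor [1]: Theorems 3.3, 3.7, 3.10, 3.12, 4.2, 4.4, 4.10 and 4.11 of the arXiv version. That paper also gives a formula for a Chern connection on $\mathrm{Prob}$. It is stated there as formal only, and we do not treat it.

The sequel [2] extends the radial-projection picture to all real $\alpha$ and proves that connecting geodesics exist and are unique. It quotes [1] for the Chern connection. Maier [3] carries the connections of [1] to sequence spaces by the same computations.

Several ingredients are older.

- The $p$-root description of $\overline\nabla$ is due to Gibilisco and Pistone [4].
- For finite sample spaces, projected lines appear in [5, §2.5.2]. For time changes by quadrature in projectively flat geometry, see Wong [6].
- On the circle, formula (2) is due to Sarria and Saxton [7, §3]; see also [8]. They start from a solution assumed to exist, choose a fundamental system for a linear equation, and apply reduction of order.
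- In finite dimensions it is standard that a normed space has trivial Chern connection [9].

What is new is the proof. Its main step is the constancy of the Wronskian of $f$ with *its own mean*. This is conservation of angular momentum under a central force, and it is closely related to the reduction of order in [7]. The mean is explicit and automatically positive, so no fundamental system is needed and every step is reversible. One identity therefore gives existence, uniqueness, regularity, the lifespan and the boundary value problem.

| Claim | Proof in [1] | Proof here |
|---|---|---|
| Existence and uniqueness | Picard–Lindelöf in $H^k$ | Identity (6) |
| Lifespan independent of $k$ | Adaptation of the Ebin–Marsden no-loss-no-gain theorem | Formula (2) does not involve $k$ |
| All geodesics are projected lines | Ansatz, nonlinear second-order ODE, and uniqueness | Identity (6) |
| Finite lifespan | Transitivity of $\mathrm{Diff}(M)$ and a differential inequality | A bounded integrand on a bounded interval |
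| Chern connection | Hessian, Cartan tensor, and a term-by-term check of the Koszul formula | Chain rule |

Two conclusions are stronger than those stated in [1]. Part (A) identifies the whole Chern connection, whereas [1] proves $\nabla^V_aV=\nabla_aV$. Part (C) applies to every nonconstant geodesic in every parametrisation.

## 3. Proof

### The chart

The map $\Phi$ is a diffeomorphism onto the positive functions, with inverse $f\mapsto f^p\lambda$, and $\int\mu=\|f\|^p$. Its differential is
$$d\Phi(b)=\frac fp\,\frac b\mu=\frac1p\Big(\frac\mu\lambda\Big)^{-\beta}\frac b\lambda .$$
Taking the norm of the first expression and differentiating the second gives
$$p\,\|d\Phi(b)\|=F_p(\mu,b),\qquad D_a\big(d\Phi(b)\big)=d\Phi(\nabla_ab).\tag{4}$$

On $\mathrm{Prob}$, the density $\overline\nabla_ab$ has integral zero and differs from $\nabla_ab$ by a multiple of $\mu$. So it is the projection of $\nabla_ab$ along $\mu$ onto $T_\mu\mathrm{Prob}$. Since $d\Phi(\mu)=f/p$, the identifications in (A) and (B) follow. In particular,
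$$\nabla_{\dot\mu}\dot\mu=0\iff\ddot f=0,\qquad\quad \overline\nabla_{\dot\mu}\dot\mu=0\iff\ddot f\in\mathbb Rf.\tag{5}$$
In the second case $\ddot f=-\kappa f$, with $\kappa=\beta G(\dot\mu,\dot\mu)/p$.

### Part (A)

By (4),
$$E=p^{p-1}\int_0^1\!\!\int|\dot f|^p\lambda\,dt.$$
This is a convex functional on the convex set of positive curves with given endpoints, so its critical points are its minimisers. At each point of $M$, Jensen's inequality gives
$$\int_0^1|\dot f|^p\,dt\ge|f(1)-f(0)|^p,$$
with equality exactly when $\dot f$ is constant in $t$. The affine curve is therefore the only minimiser. Together with (5), this proves the equivalences.

In the chart, $\frac12F_p^2$ is the function $L(v)=\frac12p^2\|v\|^2$. It does not depend on the base point, and it is smooth near any $v$ without zeros. Thus $g=L''(V)$ and $2C=L'''(V)$. For the torsion-free connection $D$, equation (1) is precisely the chain rule for $L''(V)(Y,Z)$. Hence $\nabla$ is a Chern connection.

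For completeness, here is the usual uniqueness argument. First, $g$ is positive definite. Indeed, $N(s)=\|V+sw\|$ is convex, and $g(w,w)=p^2(N'^2+NN'')$ at $s=0$. If this vanishes, then $N'(0)=N''(0)=0$. It follows that
$$0=(N^p)''(0)=p(p-1)\int|V|^{p-2}w^2\lambda,$$
so $w=0$.

Now let $S$ be the difference of two Chern connections. It is symmetric. Subtract the two versions of (1), and combine the three cyclic permutations of the result with signs $+,+,-$. This gives
$$g(S(X,Y),Z)=C(S(Z,V),X,Y)-C(S(X,V),Y,Z)-C(S(Y,V),Z,X).$$
Since $L''$ is homogeneous of degree zero, $C(V,\cdot,\cdot)=0$. Taking $X=Y=V$ gives $S(V,V)=0$. Taking $Y=V$ then gives $S(X,V)=0$ for all $X$, and hence $S=0$. ∎

### Part (B)

Consider any curve in $\mathrm{Prob}$ with initial data $(\mu_0,a)$. Divide $f$ by its mean:
$$A(t)=\int f\lambda>0,\qquad h=\frac fA .$$
Since $\|f\|=1$, we have $A=1/\|h\|$, so $f$ and $h$ determine each other. The quotient rule gives
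$$\boxed{\ \frac d{dt}\big(A^2\dot h\big)=\frac d{dt}\big(A\dot f-\dot Af\big)=A\ddot f-\ddot Af.\ }\tag{6}$$
The right side vanishes exactly when $\ddot f\in\mathbb Rf$, because $\ddot f=cf$ integrates over $M$ to $\ddot A=cA$. By (5), the curve is a geodesic if and only if $A^2\dot h$ is constant.

At $t=0$ we have $A=1$, $\dot A=\int\xi\lambda=0$, $h=1$ and $\dot h=\xi$. So the geodesic equation is equivalent to
$$\dot h=\|h\|^2\,\xi .$$
This says that $h=1+\tau\xi$, where $\tau(0)=0$ and $\dot\tau=\|1+\tau\xi\|^2$. Equivalently, $\Theta(\tau(t))=t$. Positivity of $h$ means $\tau\in J$. Thus every geodesic with the given data is a restriction of (2).

Conversely, $\Theta$ is smooth on $J$ with positive derivative, so (2) defines a smooth curve in $\mathrm{Prob}$. Because $\int\xi\lambda=0$, this curve has the required initial data and its $h$ is $1+\tau\xi$. It is therefore a geodesic. Neither $J$ nor $\Theta$ depends on the regularity class.

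*Lifespan.* The function $\xi$ is nonzero with mean zero, so it takes both signs and $J$ is bounded. For $0\ne s\in J$, strict Jensen's inequality gives
$$\|1+s\xi\|>\int(1+s\xi)\lambda=1.$$
Hence $\Theta(J)$ is bounded and $\Theta(s_+)<s_+$, which is (3). As $t\uparrow T$, the density (2) tends to zero at the minimum points of $\xi$.

*Two endpoints.* Given $\mu_1\ne\mu_0$, put
$$\eta=\frac{\Phi(\mu_1)}{\int\Phi(\mu_1)\lambda}-1.$$
Then $\int\eta\lambda=0$ and $1+\eta>0$. The geodesic (2) reaches $\mu_1$ at time $1$ exactly when $\tau(1)\xi=\eta$. This means $\xi=c\eta$ for some $c>0$ with $\Theta(1/c)=1$. After rescaling the variable in $\Theta$, the last condition reads
$$c=\int_0^1\frac{ds}{\|1+s\eta\|^2}.$$
So exactly one initial velocity works. If $\mu_1=\mu_0$, only the constant geodesic works, since $\tau(1)\xi\neq0$ in (2). ∎

### Part (C)

Put $u=\dot\mu/\mu=p\dot f/f$. The admissible variations $\delta\mu$ vanish at the endpoints and have integral zero at each time. Since $\delta f\,\lambda=p^{-1}f^{1-p}\delta\mu$, integration by parts in $t$ gives
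$$\delta E=p^p\iint|\dot f|^{p-2}\dot f\;\delta\dot f\,\lambda\,dt=-p(p-1)\iint|u|^{p-2}\,\frac{\ddot f}f\;\delta\mu\,dt .$$
This holds for all variations if $p\ge2$, and for those supported in $\{u\ne0\}$ if $p<2$.

Take $\delta\mu$ to be a bump in time multiplied by a difference of two unit-mass bumps on $M$. We find that an $F_p$-geodesic satisfies
$$|u|^{p-2}\,\frac{\ddot f}f=c(t)\tag{7}$$
at interior times, wherever $u\neq0$. For $p\ge2$, equation (7) on all of $M$ is necessary and sufficient. As $p\ddot f/f=\dot u+u^2/p$, this is the geodesic equation of [1, Theorem 4.4]. For $p=2$ it is the second condition in (5).

Now let $p\ne2$. By (B), a nonconstant $\overline\nabla$-geodesic never has zero velocity. After a change of time it therefore satisfies
$$\ddot f=-\kappa(t)f+\sigma(t)\dot f,\qquad \kappa>0.$$
Fix an interior time. The function $u$ is continuous, is not identically zero, and satisfies $\int u\mu=0$. Since $M$ is connected, $u$ takes every value in some interval $(0,\varepsilon)$. Equation (7) would give
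$$-\kappa\,y^{p-2}+\frac\sigma p\,y^{p-1}=c\qquad(0<y<\varepsilon).$$
The exponents $p-2$, $p-1$ and $0$ are distinct, so the corresponding powers are linearly independent. This contradicts $\kappa>0$. ∎

## 4. Comparison with the formulations in [1]

**The definition by divergences.** In [1] the connections are defined through the $\alpha$-divergence. Its only term involving both arguments $\mu,\nu$ is
$$-\frac p\beta\int\Phi(\mu)\,(\nu/\lambda)^\beta\lambda.$$
One differentiates in $\mu$ along $b$ and then $a$, differentiates in $\nu$ along $c$, changes the sign and sets $\nu=\mu$. The result is $p\int D_a(d\Phi(b))f^{-1}c$, which equals $G(\nabla_ab,c)$ by (4). When $\int c=0$, it also equals $G(\overline\nabla_ab,c)$. So the two definitions agree. The pullback identities are stated in [1] up to a factor depending on the base point, and (4) shows that no factor is needed.

**The whole sphere.** Theorem 4.11 of [1] also allows lines $h=f_0+\tau\xi$ that are not positive, with $\tau$ solving
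$$\ddot\tau=2\,\frac{\int|h|^{p-2}h\,\xi\,\lambda}{\int|h|^p\lambda}\,\dot\tau^2 .$$
With $A=1/\|h\|$, this equation says that $A^2\dot\tau$ is constant. Identity (6) holds for any product $f=Ah$, so it again gives $\ddot f\in\mathbb Rf$. Here, as in [1], $A$ must be twice differentiable. This is automatic if $p\geq2$ or if $h$ has no zeros.

**Connectedness.** It was used only at the end of (C). On a disconnected manifold, that argument applies to any geodesic whose velocity changes sign on some component at an interior time. The two families of geodesics therefore still differ when $p\neq2$.

## 5. A by-product: completeness for all real $\alpha$

This section is not needed for the theorem. The connection $\overline\nabla$ is defined for every real $\alpha$, with $\beta=(1+\alpha)/2$. For $\alpha\ne1$, put $p=2/(1-\alpha)$ and keep the notation $\|h\|=(\int h^p\lambda)^{1/p}$ for positive $h$.

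The proofs of (2) and of the two-endpoint statement used only smoothness and homogeneity of $\|\cdot\|$ on positive functions. They apply unchanged, and so reprove the corresponding results of [2] for $\alpha\neq1$. They also determine when all geodesics are global, which addresses the higher-dimensional blow-up question raised in [2, §1.1].

**Corollary.** *On smooth probability densities, the $\alpha$-connection is geodesically complete if and only if $1\le\alpha\le1+2/n$.*

For $n=1$ this is the range found in [7]. On the two-torus, the case $\alpha=3$ is the Lagrangian form of the nonlocal Riccati equation whose blow-up was proved by Constantin [10].

*Proof.* For $\alpha=1$, the geodesic equation says that $\dot u$ is constant on $M$. Its solutions are the densities $e^{ta/\mu_0}\mu_0$, normalised to mass one, and they exist for all $t$.

Let $\alpha\ne1$. By time reversal it suffices to consider the forward lifespan. The function $w=1+s_+\xi$ is smooth and nonnegative, has mean one, and has a zero. Every such function arises, by taking $\xi=w-1$. Substituting $s=(1-\varepsilon)s_+$ gives
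$$T=s_+\int_0^1I(\varepsilon)\,d\varepsilon,\qquad I(\varepsilon)=\Big(\int\big(\varepsilon+(1-\varepsilon)w\big)^p\lambda\Big)^{-2/p}.$$

If $\alpha<1$, then $p>0$ and $I$ is continuous on $[0,1]$, so $T<\infty$. For $\alpha>1$, put $r=-p=2/(\alpha-1)$.

Suppose $r\ge n$, that is, $\alpha\le1+2/n$. In coordinates centred at a zero of $w$ we have $w=O(|x|^2)$. Integrating over $|x|\le\sqrt\varepsilon$ gives
$$I(\varepsilon)\ge c\,\varepsilon^{n/r-2}\ge c/\varepsilon$$
for some $c>0$ and all small $\varepsilon$. Hence $T=\infty$.

Suppose $r<n$. Choose $w$ with a single zero, at which its Hessian is nondegenerate. Choose $\theta\in(0,\frac12)$ with $2(1-\theta)r<n$, so that $w^{-(1-\theta)r}$ is integrable. For $\varepsilon\le\frac12$,
$$\varepsilon+(1-\varepsilon)w\ge\tfrac12\,\varepsilon^\theta w^{1-\theta}.$$
Therefore $I(\varepsilon)=O(\varepsilon^{-2\theta})$, and $T<\infty$. ∎
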